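\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\Orb}{\mathcal O}
\newcommand{\gc}{\mathfrak g^{\mathbb C}}
\newcommand{\Gc}{G^{\mathbb C}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{HyperKähler Potentials without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kobak and Swann showed that a nilpotent orbit of cohomogeneity two carries exactly one compatible hyperKähler metric that has a hyperKähler potential and is invariant under the compact group. We remove both the invariance and the restriction on the cohomogeneity. On every nilpotent orbit, a hyperKähler potential of at most linear growth is a translate of the potential of Kronheimer's metric. If the boundary of the orbit has complex codimension at least four, no growth condition is needed: every hyperKähler potential is the pull-back of the standard one by a holomorphic symplectic map. The corresponding statements for Kähler potentials fail on every orbit.
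\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact semi-simple Lie group. Each nilpotent orbit in $\gc$ is a complex symplectic manifold, and Kronheimer \cite{Kr} used Nahm's equations to give it a compatible hyperKähler metric. This metric has a \emph{hyperKähler potential}, that is, one function serving as a Kähler potential for all of its complex structures, and so the orbit fibres over a quaternionic Kähler manifold \cite{Sw}. We ask how far the metric is determined by the complex symplectic structure and the existence of such a potential.

For $G$-invariant metrics on orbits of cohomogeneity two, Kobak \& Swann \cite{KS} proved that the hyperKähler potential is unique, and they computed it. They also showed that uniqueness persists for invariant metrics with a Kähler potential, apart from some one-parameter families. Villumsen \cite{Vi} treated cohomogeneity three. For a general orbit, uniqueness of the hyperKähler potential is proved in \cite[Proposition~2.2]{KS2} under the assumptions that the metric is $G$-invariant and induces the standard real structure.

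Without symmetry, one may turn to the uniqueness theorem for singular Kähler--Einstein metrics of Berman, Boucksom, Eyssidieux, Guedj \& Zeriahi \cite{BBEGZ}. HyperKähler cone metrics on symplectic singularities have been studied from this point of view by Namikawa \& Odaka \cite{NO} and Odaka \cite{Od}. In that theory, however, the potential is homogeneous and is required to be comparable, from above and from below, with a proper function on the singular variety. A metric given only on the open orbit comes with neither property. Indeed, we will see that after deleting a hyperplane section from the orbit there are homogeneous hyperKähler potentials for which the lower bound is false.

In this paper we consider arbitrary compatible metrics on arbitrary nilpotent orbits. Our main result, Theorem~\ref{thm:main}, has two parts. Firstly, a hyperKähler potential with $\rho(X)\leqslant C(1+|X|)$ is a translate of the standard one. In cohomogeneity two, and outside type $G_2$, this says that $\rho$ is given by the formula of \cite{KS} for some compact real form of $\gc$. Thus the symmetry assumed there becomes a conclusion. Secondly, if the boundary of the orbit has codimension at least four, then \emph{every} compatible metric with a hyperKähler potential is a holomorphic symplectic pull-back of Kronheimer's. Examples show that the first statement needs a growth condition, and that both statements fail for Kähler potentials. We do not know whether the second statement holds when the boundary has codimension two.

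The main new tool is a maximum principle near the boundary of the orbit which holds for all compatible metrics at once. It comes from the fact that the boundary is a union of symplectic manifolds, so that the Poisson bracket is non-degenerate in the transverse directions. The principle concerns quaternionic plurisubharmonic functions in the sense of Alesker \& Verbitsky \cite{AV}. Extension theorems for positive forms in that setting were proved by Verbitsky \cite{Ve}, for metrics that are smooth across the subvariety concerned. We apply the maximum principle to second differences of the potential, a device due to Bedford \& Taylor \cite{BT}, and so obtain the bounds needed to use \cite{BBEGZ}.

\section{Preliminaries}

\subsection{HyperKähler Structures}

Let $(M,g,I,J,K)$ be a connected hyperKähler manifold. Put $\omega_J(u,v)=g(u,Jv)$, etc., and $\omega_c=\omega_J+i\omega_K$. Words such as `holomorphic' always refer to~$I$, and we regard holomorphic vector fields as real vector fields. Note that
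\begin{equation}\label{eq:CS}
  |\omega_c(u,v)|^2\leqslant g(u,u)\,g(v,v).
\end{equation}
For a smooth real function $w$, define quadratic forms
\[
  L_w(v)=\nabla^2w(v,v)+\nabla^2w(Iv,Iv),\qquad Q_w(v)=L_w(v)+L_w(Jv).
\]
The first is four times the Levi form and depends only on~$I$. The second is the trace of the Hessian over the vectors $v,Iv,Jv,Kv$. We call $w$ \emph{$\Hq$-plurisubharmonic} if $Q_w\geqslant0$. Plurisubharmonic functions have this property, and functions with this property are subharmonic.

A function $\rho$ is a Kähler potential for $I$ when $L_\rho(v)=2g(v,v)$, and it is a hyperKähler potential exactly when $\nabla^2\rho=g$ \cite{Sw}. In the latter case we put $\zeta=\frac12\grad\rho$ and fix the additive constant by $\rho=2g(\zeta,\zeta)$, so $\rho\geqslant0$. As $\nabla\zeta=\frac12\mathrm{Id}$, the field $\zeta$ is holomorphic and its local flow $\varphi_t$, $t\in\C$, satisfies
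\begin{equation}\label{eq:flow}
  \varphi_t^*\omega_c=e^t\omega_c,\qquad \rho\circ\varphi_t=|e^t|\rho .
\end{equation}
The fields $I\zeta$, $J\zeta$, $K\zeta$ are Killing. Their flows preserve $\rho$ and $\zeta$ and rotate $I$, $J$, $K$, and we have $[I\zeta,J\zeta]=-K\zeta$, etc.

\begin{lemma}\label{lem:diff}
\textup{(a)} If $\rho$ is a Kähler potential and $a$ is a local holomorphic map preserving $\omega_c$, then $\rho\circ a-\rho$ is $\Hq$-plurisubharmonic.

\textup{(b)} If $v$ is a holomorphic vector field preserving $\omega_c$, then $g(v,v)$ is $\Hq$-plurisubharmonic.
\end{lemma}

\begin{proof}
The metric $g'=a^*g$ also satisfies \eqref{eq:CS}. So
\[
  g'(u,u)+g'(Ju,Ju)\geqslant2|\omega_c(u,Ju)|=2g(u,u),
\]
which is (a). For (b), let $a_t$ be the local complex flow of $v$, let $\rho$ be a local Kähler potential, and for real $t$ put
\begin{equation}\label{eq:wt}
  w_t=\rho\circ a_t+\rho\circ a_{it}+\rho\circ a_{-t}+\rho\circ a_{-it}-4\rho .
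\end{equation}
This is $\Hq$-plurisubharmonic, and $t^{-2}w_t\to L_\rho(v)=2g(v,v)$ locally in $C^2$ as $t\to0$.
\end{proof}

\subsection{Lie Algebras and Orbits}

Write $\inp\cdot\cdot$ for minus the Killing form of $\gc$, $\sigma$ for the conjugation fixing $\mathfrak g$, and $|X|^2=\inp X{\sigma X}$. Let $\Orb$ be a non-zero nilpotent orbit, of complex dimension $2n$. Its tangent spaces are spanned by the fields $\xi_A=[A,X]$, and its complex symplectic form is given by
\begin{equation}\label{eq:KKS}
  \omega_c(v,\xi_A)=-\inp vA,\qquad v\in T_X\Orb\subset\gc .
\end{equation}
A hyperKähler metric on $\Orb$ is \emph{compatible} if $I$ is the given complex structure and $\omega_J+i\omega_K$ is this form. All compatible metrics have the same volume form. Kronheimer's metric $g_0$ is compatible and $G$-invariant, and it has a hyperKähler potential $\rho_0$ which is \emph{homogeneous}, meaning that $\rho_0(\lambda X)=|\lambda|\rho_0(X)$ for $\lambda\in\C^*$ \cite{Kr,Sw}.

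The boundary $\partial\Orb=\overline\Orb\setminus\Orb$ is a finite union of orbits of even complex codimension. Let $V\supset\Orb$ be the normalisation of $\overline\Orb$. For $X\in V$, we write $|X|$ for the norm of its image in $\gc$. There is a single point $0\in V$ over the origin. Since $V\setminus\Orb$ has codimension at least two, holomorphic and plurisubharmonic functions extend uniquely across it \cite{GR}. In particular, a hyperKähler potential on $\Orb$ is bounded on bounded sets. The form $\omega_c$ extends holomorphically to any resolution of $V$, so $V$ has canonical singularities \cite{Pa,Be}.

The ring of regular functions on $V$ is graded by scaling: $R=\bigoplus_{k\geqslant0}R_k$, with $R_0=\C$. Every function holomorphic near $0$ is a convergent sum of homogeneous terms. Define Hamiltonian vector fields by $df=\omega_c(v_f,\cdot)$ and put $\{f,h\}=\omega_c(v_f,v_h)$. Then $\{R_k,R_l\}\subset R_{k+l-1}$, so all Poisson brackets vanish at~$0$.

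Let $\Gamma$ be the identity component of the group of automorphisms of $V$ that commute with scaling and preserve $\omega_c$. Its Lie algebra is $R_1$, which Brylinski \& Kostant \cite{BK} showed to be semi-simple and determined in all cases. If $\overline\Orb$ is normal, then $\Gamma$ is just the image of $\Gc$.

Let $E$ be the Euler vector field, $E_X=X$. If $\rho$ is a hyperKähler potential for a compatible metric, then $\zeta-E$ preserves $\omega_c$. As $\pi_1(\Orb)$ is finite, this field is Hamiltonian:
\begin{equation}\label{eq:zeta}
  \zeta=E+v_{F_1}+v_{F_2}+\cdots,\qquad F_k\in R_k .
\end{equation}
So $\zeta$ is a holomorphic vector field on $V$ whose flow fixes~$0$. This flow need not preserve $\Orb$, but a trajectory through a point of $\Orb$ leaves $\Orb$ only for a discrete set of complex times. Thus \eqref{eq:flow} holds whenever $X$ and $\varphi_tX$ are in $\Orb$. By uniqueness of plurisubharmonic extensions, the identity for $\rho$ holds on $V$ wherever the flow is defined.

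\section{The Boundary of an Orbit}

In this section we construct a defining function for the boundary which has a convexity property with respect to every compatible metric. Put $\ell=2$ if $\partial\Orb$ has codimension at least four, and $\ell=1$ otherwise. Write $B_r=\{X\in\Orb:|X|\leqslant r\}$.

\begin{lemma}\label{lem:bracket}
There are functions $s=(s_1,\dots,s_q)$ in $R$, spanning a $\Gc$-module and with common zero set $V\setminus\Orb$, and there are constants $c,\delta>0$, such that at each point of $B_2$ the matrix $(\{s_i,s_j\})$ has $2\ell$ singular values that are at least $c|s|^{2-\delta}$.
\end{lemma}

\begin{proof}
Blow up $\partial\Orb$ in $\overline\Orb$ and apply functorial resolution of singularities \cite[Chapter~3]{Ko}. This gives a $\Gc\times\C^*$-equivariant resolution $\pi\colon Y\to\overline\Orb$ in which $Y\setminus\Orb=\bigcup D_i$ is a divisor with simple normal crossings. As $\pi$ is a composition of blow-ups and $\overline\Orb$ is affine, $-\sum m_iD_i$ is very ample for some positive integers $m_i$. Its sections are elements of~$R$. Take $s_1,\dots,s_q$ to be a basis for a $\Gc$-invariant space of sections that embeds $Y$ in projective space.

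Let $y\in Y\setminus\Orb$, and let $H\subset T_yY$ be a complex hyperplane containing $\bigcap_{D_i\ni y}T_yD_i$. We claim that
\begin{equation}\label{eq:rank}
  \operatorname{rank}\omega_c|_H\leqslant2n-2\ell .
\end{equation}
For $\ell=1$ this holds because $H$ has odd dimension. Suppose $\ell=2$. An open dense part of $D_i$ fibres over a boundary orbit, with smooth projective fibres~$F$. There the tangent space of $D_i$ is spanned by $TF$ and the $\xi_A$. Now $\omega_c(\xi_A,\cdot)=d\inp\pi A$ vanishes on $TF$. Also $\omega_c$ is the exterior derivative of the holomorphic one-form $\omega_c(E,\cdot)$, whose restriction to the projective manifold $F$ is closed. So $TF$ lies in the kernel of $\omega_c|_{D_i}$, and this form has rank at most $2n-4$ on all of $D_i$. It follows that the kernel $N$ of $\omega_c$ on $T_yY$ is non-zero. If $\dim N\geqslant4$, then \eqref{eq:rank} is clear. If $\dim N=2$, then no $T_yD_i$ can map onto $T_yY/N$. So $N$ lies in each $T_yD_i$, and hence in $H$. As $H/N$ has dimension $2n-3$, we again have \eqref{eq:rank}.

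The non-zero singular values of $|s|^{-2}(\{s_i,s_j\})$ are the reciprocals of the singular values of $\omega_c$ with respect to the Hermitian metric $|s|^{-2}\sum|ds_j|^2$ on~$\Orb$. Let $\nu$ be the $2\ell$-th smallest of the latter. We show that $\nu\to0$ along any sequence in $\Orb$ converging to a point $y\in Y\setminus\Orb$.

We may assume that $s_1=\prod z_i^{m_i}$ near $y$, where $z_i$ is a local equation for $D_i$. The ratios $s_j/s_1$ define an immersion near~$y$. So our metric is uniformly equivalent to $\gamma+|d\log s_1|^2$, where $\gamma$ is a smooth Hermitian metric on $Y$. Choose unitary bases $e_1,\dots,e_{2n}$ for this last metric with $e_1,\dots,e_{2n-1}\in\ker ds_1$. The $\gamma$-norm of $d\log s_1=\sum m_i\,dz_i/z_i$ tends to infinity, so $e_{2n}\to0$ in $TY$. Along a subsequence, the other vectors converge to a basis of a hyperplane $H$ as above. The matrices of $\omega_c$ then converge to a matrix of rank at most $2n-2\ell$, so $\nu\to0$.

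Thus $\nu$ extends by zero to a continuous semi-algebraic function on the compact set $\{|X|\leqslant2\}\subset V$, vanishing wherever $s$ does. The \L ojasiewicz inequality \cite[\S2.6]{BCR} gives $\nu\leqslant C|s|^\delta$ for some $\delta>0$, as required.
\end{proof}

The next lemma converts this information about the symplectic form into information about the metric. Let $T$ be a tangent space of a hyperKähler manifold. For a complex linear map $A\colon\C^p\to T$, define a real linear map $\hat A\colon\C^p\oplus\C^p\to T$ by $\hat A(a,a')=Aa+JAa'$. If $u_i$ are the images under $A$ of the standard basis, then the adjoint satisfies
\begin{equation}\label{eq:adjoint}
  |\hat A^*v|^2=\sum_i|\omega_c(u_i,v)|^2+|\omega_c(u_i,Jv)|^2 .
\end{equation}

\begin{lemma}\label{lem:linear}
Let $A\colon\C^p\to T$ and $B\colon\C^q\to T$ be complex linear, with $A$ surjective. Suppose that the bilinear forms $\omega_c(A\cdot,A\cdot)$ and $\omega_c(A\cdot,B\cdot)$ have norm at most $C$, and that $\omega_c(B\cdot,B\cdot)$ has $2\ell$ singular values greater than $3C$. Then $|\hat B^*v|^2-|\hat A^*v|^2$ is positive definite on a real subspace of $T$ of dimension $4\ell$.
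\end{lemma}

\begin{proof}
The singular value decomposition gives a real subspace $P\subset\C^q\oplus\C^q$ of dimension $4\ell$ such that
\[
  \re\omega_c(Bb,Bb')>\tfrac32C|\beta|^2\qquad\text{for }0\ne\beta=(b,b')\in P .
\]
Take such a $\beta$ and any $\alpha=(a,a')$ with $|\alpha|\leqslant|\beta|$. Put $u=Bb-Aa$ and $u'=Bb'-Aa'$. Then
\[
  g(u,Ju')=\re\omega_c(u,u')>\tfrac32C|\beta|^2-C|\alpha||\beta|-\tfrac12C|\alpha|^2\geqslant0 .
\]
So $u+Ju'\ne0$, which says that $\hat B\beta\ne\hat A\alpha$.

Let $S=(\hat A\hat A^*)^{-1/2}$. The shortest preimage under $\hat A$ of a vector $v$ has the same length as $Sv$. We have therefore shown that $S\hat B$ strictly increases lengths on $P$. Hence its adjoint $\hat B^*S$ strictly increases lengths on some subspace $W$ of dimension $4\ell$. As $\hat A^*S$ preserves lengths, $SW$ is the required subspace.
\end{proof}

\begin{proposition}\label{prop:barrier}
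There are $\alpha>0$ and $0<\varepsilon\leqslant\frac14$ such that $\psi=|s|^{2\alpha}$ has the following property. For every compatible metric, and at every point of $B_2$ where $\psi\leqslant\varepsilon$, the form $Q_{\psi-|X|^2}$ is positive definite on a real subspace of dimension $4\ell$.
\end{proposition}

\begin{proof}
Fix $0<\alpha<\min(1,\delta/2)$. Then
\[
  L_\psi(v)\geqslant4\alpha^2|s|^{2\alpha-2}\sum|ds_j(v)|^2,\qquad
  L_{|X|^2}(v)=4\sum|dx_i(v)|^2,
\]
where the $x_i$ are unitary coordinates on $\gc$. Let $A$ be given by the vectors $v_{x_i}$, and $B$ by the vectors $\alpha|s|^{\alpha-1}v_{s_j}$. By \eqref{eq:adjoint},
\[
  Q_{\psi-|X|^2}(v)\geqslant4|\hat B^*v|^2-4|\hat A^*v|^2 .
\]
The brackets $\{x_i,x_j\}$ are linear functions, and $\{x_i,s_j\}$ is a constant linear combination of $s_1,\dots,s_q$. So $\omega_c(A\cdot,A\cdot)$ and $\omega_c(A\cdot,B\cdot)$ are bounded on $B_2$. By Lemma~\ref{lem:bracket}, $\omega_c(B\cdot,B\cdot)$ has $2\ell$ singular values that are at least $c\alpha^2|s|^{2\alpha-\delta}$, and this tends to infinity as $\psi\to0$. None of these bounds involves the metric, so Lemma~\ref{lem:linear} gives the result.
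\end{proof}

The set $\mathcal K=\{X\in B_2:\psi(X)\geqslant\varepsilon\}$ is a compact subset of $\Orb$. We write $w^+=\max(w,0)$.

\begin{proposition}\label{prop:max}
Let $w$ be defined near $B_{2r}$ in $\Orb$ and be $\Hq$-plurisubharmonic for some compatible metric.

\textup{(a)} We have $\displaystyle\sup_{B_r}w\leqslant\max_{r\mathcal K}w^++\tfrac14\sup_{B_{2r}}w^+$.

\textup{(b)} If $\partial\Orb$ has codimension at least four, then $\displaystyle\sup_{B_r}w\leqslant\max_{r\mathcal K}w$.
\end{proposition}

\begin{proof}
Pulling the metric back by $X\mapsto rX$ and dividing it by $r$ preserves compatibility, so we may take $r=1$. It is enough to estimate $w(X_0)$ for $X_0\in B_1$ with $\psi(X_0)<\varepsilon$. Note that $|X-X_0|^2$ and $|X|^2$ have the same Levi form.

(a) We may assume there is a finite $M>\sup_{B_2}w^+$. For $\tau>0$, consider
\[
  F=w-M\bigl(|X-X_0|^2+\varepsilon-\psi\bigr)+\tau\log\psi
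\]
on the set of $X\in\Orb$ with $|X-X_0|\leqslant1$ and $\psi\leqslant\varepsilon$. It tends to $-\infty$ at $\partial\Orb$, so it attains its maximum. As $\log\psi$ is plurisubharmonic, Proposition~\ref{prop:barrier} gives at each point a vector with $Q_F>0$. Hence the maximum is not interior. Where $|X-X_0|=1$ we have $F\leqslant0$, and where $\psi=\varepsilon$ we have $F\leqslant\max_{\mathcal K}w$. Letting $\tau\to0$ gives $w(X_0)\leqslant\max_{\mathcal K}w^++\varepsilon M$.

(b) Put $u=\psi-|X-X_0|^2-\frac12\psi(X_0)$. The set where $u>0$ and $\psi\leqslant\varepsilon$ contains $X_0$, lies in $\{|X|<2\}$ and is relatively compact in $\Orb$. So $F=w+\tau\log u$ attains its maximum on this set. At each of its points, $Q_u$ is positive definite on a subspace of dimension eight. This subspace contains a vector $v\ne0$ such that $du$ vanishes on $v$, $Iv$, $Jv$ and $Kv$. For such $v$ we have $Q_F(v)\geqslant\tau Q_u(v)/u>0$. The maximum therefore occurs where $\psi=\varepsilon$, and we let $\tau\to0$.
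\end{proof}

\section{Homogeneous Potentials}

We first show that a homogeneous potential cannot degenerate at the boundary.

\begin{proposition}\label{prop:proper}
If $\rho$ is a homogeneous Kähler potential for a compatible metric on $\Orb$, then $c|X|\leqslant\rho(X)\leqslant C|X|$ for some $c,C>0$.
\end{proposition}

\begin{proof}
Homogeneity gives $2g(E,E)=L_\rho(E)=\rho$, so $\rho>0$. The upper bound holds because $\rho$ extends plurisubharmonically to $V$.

For a unit vector $A\in\gc$ and $0<t\leqslant1$, define $w_t$ by \eqref{eq:wt} using the flow of $\xi_A$. This function is $\Hq$-plurisubharmonic, homogeneous and bounded on $B_2$. As $\sup_{B_2}w_t^+=2\sup_{B_1}w_t^+$, Proposition~\ref{prop:max}(a) gives
\[
  \sup_{B_1}w_t^+\leqslant2\max_{\mathcal K}w_t^+\leqslant C't^2,
\]
where we have used the smoothness of $\rho$ on $\Orb$. Dividing by $t^2$ and letting $t\to0$, we find that $2g(\xi_A,\xi_A)\leqslant C'$ on $B_1$. For $|X|=1$, take $A=\sigma X$. Then \eqref{eq:KKS} and \eqref{eq:CS} give
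\[
  1=|\omega_c(E,\xi_A)|^2\leqslant\tfrac14C'\rho(X),
\]
which is the lower bound.
\end{proof}

In particular, $\rho_0$ is comparable with $|X|$. We now quote the following result of \cite[\S3 and Theorem~5.1]{BBEGZ}. Let $Z$ be a Fano variety with log terminal singularities, and let $\omega,\omega'$ be the curvatures of bounded plurisubharmonic metrics on $K_Z^{-1}$ that solve the Kähler--Einstein equation. Then $\omega$ and $\omega'$ are smooth Kähler forms on the regular locus. Moreover, there is a complex one-parameter group $a_t$ of automorphisms of $Z$ with $a_1^*\omega=\omega'$ and $a_{iy}^*\omega=\omega$ for all real~$y$.

\begin{proposition}\label{prop:unique}
Let $\rho$ be a homogeneous plurisubharmonic function on $V$ with $c|X|\leqslant\rho\leqslant C|X|$, where $c>0$. Suppose that near $0$, and away from a proper analytic subset, $\rho$ is a Kähler potential for a compatible hyperKähler metric. Then $\rho=\rho_0\circ a$ for some $a\in\Gamma$.
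\end{proposition}

\begin{proof}
Scaling acts freely on $V\setminus0$. The quotient $Z$ is a projective variety with canonical singularities, and $V\setminus0$ is the complement of the zero section in $\mathcal L^{-1}$ for an ample line bundle $\mathcal L$. The form $\omega_c^n$ has weight $n$, so $K_Z=\mathcal L^{-n}$.

In a local trivialisation with fibre coordinate $\lambda$, we have $\rho=|\lambda|e^{\phi/2}$ with $\phi$ bounded and plurisubharmonic. Also $\omega_c^n=\lambda^{n-1}d\lambda\wedge\Omega$ for a generator $\Omega$ of $K_Z$. The volume form of the metric is prescribed, so
\[
  (i\partial\bar\partial\phi)^{2n-1}=c_n\,e^{-n\phi}\,\Omega\wedge\overline\Omega
\]
away from a proper analytic subset of $Z$. Neither side charges analytic sets, so this Kähler--Einstein equation holds on all of $Z$. The same is true for $\rho_0$. In particular, $g_0$ extends smoothly to the regular locus of $V$.

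Let $a_t$ be the group provided by the quoted result. It acts on $K_Z$, and this action lifts to an action on $V$ that commutes with scaling and preserves $\omega_c^n$. Two metrics on $\mathcal L$ with the same curvature are proportional, and here the volume form fixes the constant. Thus $\rho_0\circ a_1=\rho$ and $\rho_0\circ a_{iy}=\rho_0$.

It remains to show that $a_t$ preserves $\omega_c$. The isometries $a_{iy}$ act unitarily on the finite-dimensional space of $g_0$-parallel $(2,0)$-forms. Decompose $\omega_c$ into orthogonal eigenvectors $\omega_j\ne0$. Analytic continuation in $t$ gives $a_t^*\omega_c=\sum e^{c_jt}\omega_j$ with each $c_j$ real. For real $t$, put
\[
  N(t)=|a_t^*\omega_c|_{g_0}^2=\sum e^{2c_jt}|\omega_j|_{g_0}^2 .
\]
The singular values of $\omega_c$ are all equal, and $a_t^*\omega_c$ has the same Pfaffian as $\omega_c$. So $N(t)\geqslant N(0)$, by the inequality of the arithmetic and geometric means. As $a_1^*g_0$ is compatible, $N(-1)=N(0)$. Hence $N$ is not strictly convex, and every $c_j$ is zero.
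\end{proof}

\section{Two Examples}\label{sec:examples}

The examples of this section indicate what form a uniqueness theorem can take. Both exist on every orbit.

For the first, choose $e\in\Orb$ and put
\[
  \Phi(X)=\exp(\inp eX\ad e)X .
\]
This is the time-one flow of the Hamiltonian $\frac12\inp eX^2$, so it is a symplectic automorphism of $\Orb$. Thus $\rho_0\circ\Phi$ is a hyperKähler potential for a compatible metric. It grows at least quadratically along a generic line, so it is not of the form $\rho_0\circ a$ with $a\in\Gamma$.

The second example is a variant of the hyperKähler modifications of Dancer \& Swann \cite{DS}. For an analogous phenomenon for the complex Monge--Ampère equation on flat space, see \cite[Appendix~C]{HS}.

\begin{proposition}\label{prop:example}
The orbit $\Orb$ carries a compatible hyperKähler metric which has a Kähler potential $P$ with $|P|\leqslant C(1+|X|)$, and which is not the pull-back of $g_0$ by any holomorphic map $V\to V$.
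\end{proposition}

\begin{proof}
Choose $e\in\Orb$ lying in an $\mathfrak{sl}(2)$-triple whose semi-simple element $h$ is in $i\mathfrak g$. Then $z^h=\exp(\log z\ad h)$ defines an action of $\C^*$ on $\Orb$, with $z^he=z^2e$, in which the circle acts isometrically.

Give $\C^*\times\C$ coordinates $(z,p)$ and the symplectic form $z^{-1}dz\wedge dp$. Put $u=|p|(|z|+|z|^{-1})$. For $c>0$, the function
\[
  \kappa_c(z,p)=\sqrt{c^2+u^2}-c\log\bigl(c+\sqrt{c^2+u^2}\bigr)+c\log(|z|+|z|^{-1})
\]
is a Kähler potential for the Eguchi--Hanson metric, restricted to the open set $T^*\C^*$ of $T^*\C P(1)$.

We take the hyperKähler quotient \cite{HKLR} of $\Orb\times T^*\C^*$ by the diagonal circle, which acts freely. The complex moment map is $\inp Xh+p$, and the slice $z=1$ identifies the complex symplectic quotient with $(\Orb,\omega_c)$. For the real moment map, take the derivative of $\rho_0+\kappa_c$ along the action of $\mathbb R_{>0}$. On each $\C^*$-orbit this potential is a strictly convex function of $\log|z|$ tending to $+\infty$ at both ends. So each orbit meets the zero set of the real moment map in exactly one circle. The quotient is therefore a compatible metric on the whole of $\Orb$, with Kähler potential
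\begin{equation}\label{eq:Pc}
  P(X)=\min_{z>0}\bigl(\rho_0(z^hX)+\kappa_c(z,\inp Xh)\bigr).
\end{equation}
This function is bounded below, and taking $z=1$ gives the upper bound.

As $\inp eh=0$, taking $z=|\lambda|^{-1/2}$ shows that $P(\lambda e)=O(\log|\lambda|)$ as $\lambda\to\infty$. Suppose $\rho_0\circ\Phi$ were another potential for the same metric. Then $\rho_0\circ\Phi-P$ would be harmonic on $\C^*e$, so the mean of $|\Phi(\lambda e)|$ over $|\lambda|=r$ would be $O(\log r)$. This forces $\Phi$ to be constant on $\C e$, contradicting the positivity of the metric.
\end{proof}

\begin{remark}
For $c=0$, the same construction works on the set where $\inp Xh\ne0$. There \eqref{eq:Pc} is homogeneous. Its gradient is then the holomorphic field $2E$, so it is a hyperKähler potential. It tends to zero as $X\to e$. Thus in Proposition~\ref{prop:proper} it is essential that the metric be defined on the whole orbit.
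\end{remark}

\section{Uniqueness of HyperKähler Potentials}

We can now state the main result. No invariance or completeness is assumed, and there is no condition at the boundary of the orbit. Recall that the additive constant in a hyperKähler potential has been fixed, and that $\Gamma$ is the image of $\Gc$ whenever $\overline\Orb$ is normal.

\begin{theorem}\label{thm:main}
Let $\Orb$ be a non-zero nilpotent orbit in a complex semi-simple Lie algebra, and let $g$ be a compatible hyperKähler metric on $\Orb$ with hyperKähler potential~$\rho$.
\begin{enumerate}
\item[(i)] If $\rho(X)\leqslant C(1+|X|)$ for some $C$, then $\rho=\rho_0\circ a$ for some $a\in\Gamma$.
\item[(ii)] If $\partial\Orb$ has complex codimension at least four, then, whatever the growth of $\rho$, we have $\rho=\rho_0\circ\Phi$ for a holomorphic map $\Phi\colon V\to V$ that preserves $\omega_c$, fixes $0$ and is biholomorphic near~$0$. If moreover $\rho=o(|X|^2)$ at infinity, then $\Phi$ may be taken in $\Gamma$.
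\end{enumerate}
\end{theorem}

The orbits of cohomogeneity two in simple Lie algebras are listed in Table~\ref{tab}, together with the codimensions of their boundaries. Part (ii) applies to all of them except the orbit in $G_2$ and those on which \cite{KS} finds one-parameter families. Part (i) applies to all of them, and it can be made explicit.

\begin{table}[ht]
\centering
\begin{tabular}[t]{llc}
\hline
Algebra&Orbit&Codim.\\
\hline\hline
$\mathfrak{sl}(m+1)$&$(2^21^{m-3})$&$2m-4$\\
$\mathfrak{so}(m)$&$(31^{m-3})$&$2$\\
&$(2^41^{m-8})$&$2m-14$\\
$\mathfrak{sp}(m)$&$(2^21^{2m-4})$&$2m-2$\\
\hline
\end{tabular}
\qquad
\begin{tabular}[t]{lc}
\hline
Type&Codim.\\
\hline\hline
$G_2$&$2$\\
$F_4$&$6$\\
$E_6$&$10$\\
$E_7$&$18$\\
$E_8$&$34$\\
\hline
\end{tabular}
\medskip
\caption{The codimension of $\partial\Orb$ in cohomogeneity two.}
\label{tab}
\end{table}

\begin{corollary}
Let $\Orb$ be a nilpotent orbit of cohomogeneity two in a simple Lie algebra not of type $G_2$. The compatible hyperKähler potentials on $\Orb$ of at most linear growth are exactly the functions
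\[
  \rho=2k\sqrt{\eta_1+2\sqrt{\tfrac12\eta_1^2-k^2\eta_2}} .
\]
Here $k$ is the constant of \cite[Theorem~6.1]{KS},
\[
  \eta_1=\inp X{\sigma'X},\qquad \eta_2=-\inp{[X,\sigma'X]}{[X,\sigma'X]},
\]
and $\sigma'$ is the conjugation of an arbitrary compact real form of $\gc$. In type $G_2$, they are the translates of $\rho_0$ by $SO(7,\C)$.
\end{corollary}

\begin{proof}
Outside type $G_2$ these orbits have height two, so their closures are normal \cite{He}. The formula with $\sigma'=\sigma$ is the expression for $\rho_0$ found in \cite{KS}, and composing with an element of $\Gc$ conjugates $\sigma$. In type $G_2$, the variety $V$ is the closure of the minimal orbit of $\mathfrak{so}(7,\C)$, and $\Gamma=SO(7,\C)$ \cite{LS,BK}.
\end{proof}

We prove part (i) of the theorem in \S\ref{sec:linear} and part (ii) in \S\S\ref{sec:weights}--\ref{sec:map}.

\subsection{Linear Growth}\label{sec:linear}

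By Propositions \ref{prop:proper} and~\ref{prop:unique}, it is enough to show that $\rho$ is homogeneous.

Regard $\zeta$ as a holomorphic map $V\to\gc$. By \eqref{eq:KKS} and \eqref{eq:CS}, on $\Orb$ we have
\[
  |\zeta|^2\leqslant\tfrac14\rho\sum_AL_\rho(\xi_A),
\]
where $A$ runs over an orthonormal basis of $\mathfrak g$. Fix $X\in\Orb$. On a fixed relatively compact neighbourhood of the identity in $\Gc$, the function $b\mapsto\rho(bX)$ lies between $0$ and $C'(1+|X|)$. The sum above, evaluated at $bX$, is obtained from this function by applying a fixed second-order operator. Integrating by parts against a cut-off function, we see that the integral of $|\zeta(bX)|^2$ over a smaller neighbourhood is at most $C''(1+|X|)^2$. By the mean value inequality, $\zeta$ has at most linear growth. So in \eqref{eq:zeta} we have $\zeta=E+v_{F_1}$.

Let $a_t\in\Gamma$ be the flow of $v_{F_1}$. Then $\varphi_t=e^ta_t$, and \eqref{eq:flow} becomes
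\[
  \rho(a_tX)=|q|\,\rho(X/q),\qquad q=e^t .
\]
For $X\in\Orb$, the right-hand side is therefore a subharmonic function of $q\in\C^*$. By the growth condition it is bounded near $q=0$. Put $m(X)=\max_{|\lambda|=1}\rho(\lambda X)$. For real $t$, we have
\begin{equation}\label{eq:m}
  m(a_tX)=\max_{|q|=e^t}|q|\,\rho(X/q),
\end{equation}
and the maximum principle shows that this is non-decreasing in~$t$.

Next we show that the sublevel sets of $\rho$, and hence those of $m$, have finite volume. Since $g(\grad\rho,\grad\rho)=2\rho$, we have
\[
  L_{\log(1+\rho)}(v)\geqslant2(1+\rho)^{-2}g(v,v).
\]
Also $\log(1+\rho)-\frac12\log(1+|X|^2)$ is bounded above. So $i\partial\bar\partial\log(1+\rho)$ extends to a closed positive current on a smooth projective compactification of $\Orb$ that maps to $\mathbb P(\gc\oplus\C)$. On a compact Kähler manifold, the non-pluripolar top power of a closed positive $(1,1)$-current has finite mass \cite[\S1]{BEGZ}. Hence $(1+\rho)^{-4n}$ is integrable over $\Orb$, as required.

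For $t>0$ and any $c$, the set $\{m\circ a_t<c\}$ is contained in $\{m<c\}$. The two sets have the same finite volume, because $a_t$ preserves $\omega_c$. So $m\circ a_t=m$ almost everywhere. By \eqref{eq:m} both sides are continuous on $\Orb$, so they agree there. Thus $|q|\rho(X/q)$ is a bounded subharmonic function on $\C^*$, and is constant. This proves part~(i).

\subsection{The Weights at the Origin}\label{sec:weights}

Now suppose that $\partial\Orb$ has codimension at least four, and drop the growth condition. Our aim here is to show that $F_1=0$.

By Lemma~\ref{lem:diff}(b) and Proposition~\ref{prop:max}(b), each function $g(\xi_A,\xi_A)$ is bounded on $B_1$. Equations \eqref{eq:KKS} and \eqref{eq:CS} then give $|v|^2\leqslant Cg(v,v)$ for all vectors $v$ tangent to $\Orb$ at points of $B_1$. Hence, on $\{|X|<1\}\subset V$, we have $|\zeta|^2\leqslant C\rho$, and $\rho-c|X|^2$ is plurisubharmonic for some $c>0$.

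The fixed points of $\varphi_t$ form an analytic set on which $\rho=0$. In the unit ball, $-|X|^2$ is plurisubharmonic on this set, which is therefore discrete. Choose $r<1$ so that $0$ is the only fixed point with $|X|\leqslant r$. For small $t_0$ and $|X|\leqslant r$, equation \eqref{eq:flow} gives
\begin{equation}\label{eq:lower}
  \rho(X)\geqslant c'\max_{|t|\leqslant t_0}|\zeta(\varphi_tX)|^2,
\end{equation}
and the right-hand side is continuous and vanishes only at $0$. As $\rho$ is upper semi-continuous and $\rho(0)=0$, the sets
\[
  U_\delta=\{X\in V:|X|<r,\ \rho(X)<\delta\}
\]
form a basis of neighbourhoods of~$0$. For small $\delta$, the maps $\varphi_t$ with $\re t\leqslant0$ send $U=U_\delta$ into itself, and they converge uniformly to $0$ as $\re t\to-\infty$. In particular, $U$ and $U\cap\Orb$ are connected.

Let $\Lambda$ be the operator $1+v_{F_1}$ on $R_1$. For $h\in R_1$, the term of degree one in $h\circ\varphi_t$ is $e^{t\Lambda}h$. By Cauchy's estimates, this is bounded for imaginary $t$ and tends to zero as $t\to-\infty$. So $\Lambda$ is diagonalisable, with positive eigenvalues. Suppose $\Lambda h=\lambda h$ with $h\ne0$. Following Cartan, we average. By Montel's theorem, the functions
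\begin{equation}\label{eq:average}
  \frac1T\int_0^Te^{-i\lambda y}\,h\circ\varphi_{iy}\,dy
\end{equation}
converge along a sequence $T\to\infty$ to a holomorphic function $f$ on $U$. It has leading term $h$ and satisfies $\zeta f=\lambda f$.

\begin{lemma}\label{lem:half}
The number $2\lambda$ is an integer.
\end{lemma}

\begin{proof}
The complex vector fields $H=-2iI\zeta$ and $N_\pm=\pm J\zeta+iK\zeta$ form an $\mathfrak{sl}(2)$-triple on $\Orb$. As $f$ is holomorphic, $N_+f=0$ and $Hf=2\lambda f$. So it is enough to show that $f_j=N_-^jf$ vanishes near $0$ for large~$j$.

The flows of $J\zeta$ and $K\zeta$ are isometries taking quaternionic lines to quaternionic lines. Hence the real and imaginary parts of $f_j$ satisfy $Q=0$, as do those of~$f$. By Proposition~\ref{prop:max}(b), $f_j$ is bounded near $0$. Fix $j>1+3\lambda$, and decrease $\delta$ so that $u=|f_j|^2$ is bounded and $\psi\leqslant1$ on $U_\delta\cap\Orb$.

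We have $\zeta f_j=\lambda f_j$ and $(I\zeta)f_j=i(\lambda-j)f_j$. So $\zeta u=2\lambda u$ and $Q_u(\zeta)\geqslant2(j-\lambda)^2u$. Put $w=(\delta-\rho)^2u$. Using $Q_\rho(\zeta)=2\rho$, we get
\[
  Q_w(\zeta)\geqslant2u\bigl((j-\lambda)^2(\delta-\rho)^2-2(1+2\lambda)(\delta-\rho)\rho+\rho^2\bigr),
\]
which is positive wherever $u\ne0$. If $u$ were not identically zero, then for small $\tau>0$ the function $w+\tau\log\psi$ would attain a positive maximum in $U_\delta\cap\Orb$. At that point $u\ne0$, so $Q_{w+\tau\log\psi}(\zeta)>0$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:nothalf}
We have $\lambda\ne\frac12$.
\end{lemma}

\begin{proof}
If $\lambda=\frac12$, then $g(v_f,v_f)$ is invariant under the flow. So every value it takes on $U\cap\Orb$ is taken arbitrarily near $0$. By Lemma~\ref{lem:diff}(b) and Proposition~\ref{prop:max}(b), it attains its supremum, and being subharmonic it is constant. As $g$ is Ricci-flat, Bochner's formula shows that $v_f$ is parallel. Then $Jv_f$ is parallel too, and $f'=2\omega_c(\zeta,Jv_f)$ is a holomorphic function with $v_{f'}=-Jv_f$. So $\{f,f'\}=g(v_f,v_f)$ is a non-zero constant. But $f'$ extends to $U$, and all Poisson brackets vanish at~$0$.
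\end{proof}

These two lemmas show that the eigenvalues of $v_{F_1}$ on $R_1$ are non-negative. Up to sign, this operator is the adjoint action of $F_1$ on the semi-simple Lie algebra $R_1$, so it has trace zero. As it is diagonalisable, $F_1=0$.

\subsection{Construction of the Map}\label{sec:map}

Since $F_1=0$, a non-zero holomorphic solution of $\zeta f=kf$ on $U$ must have its leading term in $R_k$. For $h\in R_k$, the average \eqref{eq:average} with $\lambda=k$ gives a solution $\tilde h$ with leading term $h$, and this solution is unique. By uniqueness, $h\mapsto\tilde h$ respects sums, products and Poisson brackets. It therefore defines a holomorphic Poisson map $\Phi_1\colon U\to V$ with $\Phi_1\circ\varphi_t=e^t\Phi_1$. Pull-back by $\Phi_1$ preserves leading terms, so it is an automorphism of the completed local ring at $0$. Thus $\Phi_1$ is biholomorphic near~$0$.

The function $\rho\circ\Phi_1^{-1}$ is homogeneous near $0$, so it extends to a homogeneous function on $V$. By \eqref{eq:lower}, it satisfies the hypotheses of Proposition~\ref{prop:unique}, and so equals $\rho_0\circ a$ for some $a\in\Gamma$. Put $\Phi=a\circ\Phi_1$. On a small ball $W=\{|X|<r'\}$, we now have
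\begin{equation}\label{eq:Phi}
  \rho=\rho_0\circ\Phi,\qquad\Phi^*\omega_c=\omega_c .
\end{equation}

It remains to extend $\Phi$. For $A\in\mathfrak g$, the field $\Phi^*\xi_A$ is a holomorphic Killing field of $g$ on $W\cap\Orb$. A Ricci-flat Kähler metric is real-analytic, so local Killing fields extend along every path \cite{No}. By scaling, the inclusion $W\cap\Orb\to\Orb$ is a homotopy equivalence. Hence these fields extend to $\Orb$, and they remain holomorphic by analyticity. Now \eqref{eq:KKS} gives
\[
  \inp\Phi A=-\omega_c(\zeta,\Phi^*\xi_A).
\]
So $\Phi$ extends to a holomorphic map $V\to\overline\Orb$. Its image is not contained in $\partial\Orb$, and $V$ is normal, so it lifts to a map $\Phi\colon V\to V$. By analyticity, \eqref{eq:Phi} holds on the connected set $\Orb\cap\Phi^{-1}(\Orb)$. The first identity then holds everywhere, as both sides are plurisubharmonic.

Finally, $|\Phi|$ is comparable with $\rho$. If $\rho=o(|X|^2)$, then the components of $\Phi$ in $\gc$ lie in $R_1$. So $\rho$ has linear growth and part (i) applies. This completes the proof of Theorem~\ref{thm:main}.\qed

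\begin{remark}
The theorem contains the uniqueness of invariant hyperKähler potentials proved in \cite{KS}. If $g$ is $G$-invariant, we may average $\rho$. The functions $F_k$ in \eqref{eq:zeta} are then invariant, and so vanish (cf.\ \cite[Proposition~2.2]{KS2}). Thus $\rho$ is homogeneous and part (i) applies. The stabiliser $\Gamma_0$ of $\rho_0$ in $\Gamma$ is compact, and the proof of Proposition~\ref{prop:unique} shows that $\Gamma=\Gamma_0\exp(i\operatorname{Lie}\Gamma_0)$. So the potentials in part (i) form the symmetric space $\Gamma/\Gamma_0$ of non-compact type. On this space $G$ has only one fixed point, because $R_1$ contains no non-zero invariants.
\end{remark}

\begin{remark}
When $\partial\Orb$ has codimension two, Proposition~\ref{prop:max}(b) can fail: on the orbit in $\mathfrak{sl}(2,\C)$, the function $1/|X|$ is harmonic for $g_0$. Our proof of part (ii) therefore does not cover these orbits, and whether its conclusion holds for them remains open.
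\end{remark}

\end{document}
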